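\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\dis}{\mathbf d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Par}{\overset{\mathbf{P}}{\longrightarrow}}

\title{\small\bf A SHORT PROOF THAT THE SHORTEST JOB FIRST AND\\
SHORTEST REMAINING PROCESSING TIME POLICIES\\
HAVE THE SAME FLUID LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gromoll and Keutel proved that a single-server queue has the same
measure-valued fluid limit under Shortest Job First (SJF) as under Shortest
Remaining Processing Time (SRPT). We give a short proof of their theorem, under
the same assumptions. It compares the current workload with the workload at one
earlier instant, the start of the largest job that either policy has begun to
serve. The result is a pathwise bound on the total variation distance between
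the two states, which shows that this distance vanishes on fluid scale.
\end{abstract}

\section{Introduction}
\label{intro}

No scheduling rule for a single server keeps fewer jobs in the system than
Shortest Remaining Processing Time (SRPT), as Schrage \cite{Schrage} showed.
SRPT interrupts a job whenever one that can be finished sooner arrives.
Shortest Job First (SJF) also favors small jobs but never interrupts, and it is
natural to ask how much is lost by this restriction.

Down, Gromoll, and Puha \cite{DGP} found the fluid limit of the SRPT queue, and
Gromoll and Keutel \cite{GK} proved that SJF has the same limit. Both papers use
the \emph{frontier}, the size of the largest job started so far, a device that
goes back to the work of Doytchinov, Lehoczky, and Shreve \cite{DLS} on
deadline scheduling. The main step in \cite{GK} is an induction over the start
times of frontier jobs, which shows that the two policies have identical
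frontiers. The mass below the frontier is then controlled by estimates taken
from within the proof in \cite{DGP}.

A second route is due to Atar, Biswas, Kaspi, and Ramanan \cite{ABKR}. They
construct a Skorokhod map on measure-valued paths, establish its regularity, and
obtain the limit for each policy by continuous mapping. Their method allows
time-varying rates, and Shadmi \cite{Shadmi} has extended it to SJF with aging.
Their limit theorem for SJF is stated for atomless limiting arrival measures,
a restriction that \cite{GK} does not make.

The proof given here needs neither the equality of the frontiers nor a
Skorokhod map, and atoms require no separate treatment. Run both policies on
the same input, and consider the largest job that \emph{either} has started by
time $t$. When that job was started, all other jobs in its queue ranked behind
it, so both servers have left them untouched up to time $t$. The jobs untouched
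by both servers therefore carry nearly all of the workload of that earlier
instant. Since the workload does not increase on fluid scale, they also carry
nearly all of the workload at time $t$. These jobs are common to the two queues,
so the two states are close.

Several ingredients are borrowed. That no work lies below a frontier job when it
starts is Lemmas 2(i) and 4(i) of \cite{GK}, and the passage from work to
numbers of jobs by Markov's inequality is also used there. That large jobs cross
a given level one at a time under SRPT is familiar from the analysis of Schrage
and Miller \cite{SM}. We prove these facts where they are needed. The new step
is Lemma \ref{untouched}, which uses a single frontier job for the two queues
together. We do not recover the exact frontier identity of \cite{GK} or the
time-varying results of \cite{ABKR}.

\subsection{Main result}

Take a sequence of queues indexed by $r$. Let $\bar{\mathcal Z}^r(\cdot)$ and
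$\bar{\mathcal Z}^r_p(\cdot)$ be the fluid scaled measures that record the
residual service times under SJF and SRPT, respectively. We work under the
assumptions of \cite{GK}, listed as \eqref{A1}--\eqref{A4} in Section
\ref{sec:limits}. They involve a limiting arrival rate $\alpha$, service time
distribution $\nu$, and random initial measure $\mathcal Z_0$, with limiting
traffic intensity at most one.

The fluid limit theorem of \cite{DGP} states that, under these assumptions,
\begin{equation}\label{srpt}
  \bar{\mathcal Z}^r_p(\cdot)\Rightarrow\mathcal Z^*(\cdot)
  \quad\text{as }r\to\infty,
\end{equation}
where $\mathcal Z^*(0)$ has the law of $\mathcal Z_0$ and, almost surely,
$\mathcal Z^*(\cdot)$ is an SRPT fluid model solution, in the sense of
\cite[Section 2.2]{DGP}, for the data $(\alpha,\nu)$ and initial condition
$\mathcal Z^*(0)$. We use \eqref{srpt} only in the last step, to identify the
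limit. The theorem to be proved is the following.

\begin{theorem}[Gromoll and Keutel {\cite[Theorem 1]{GK}}]\label{main}
Assume \eqref{A1}--\eqref{A4}. Then
$\bar{\mathcal Z}^r(\cdot)\Rightarrow\mathcal Z^*(\cdot)$ as $r\to\infty$, where
$\mathcal Z^*(\cdot)$ is the process in \eqref{srpt}. In particular, the SJF
limit has initial state distributed as $\mathcal Z_0$, and is almost surely an
SRPT fluid model solution for $(\alpha,\nu)$ started from that state.
\end{theorem}

\subsection{Implications for comparing performance}

We deduce Theorem \ref{main} from Theorem \ref{together} below, which says that
the two fluid scaled states approach each other in total variation. The
corresponding statement in \cite{GK} uses the weaker Prohorov metric. Comparing
total masses recovers the conclusion of \cite{GK} that SJF minimizes queue
length on fluid scale. The stronger distance also compares the numbers of jobs
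with residual service time in any Borel set, such as a single atom of $\nu$.

\subsection{Notation}

Let $\mathbf M$ be the space of finite nonnegative Borel measures on
$\R_+=[0,\infty)$, with the weak topology and the Prohorov metric $\dis$. For
$\xi,\zeta\in\mathbf M$, write $\langle f,\xi\rangle=\int f\,d\xi$ and
\[
  \|\xi-\zeta\|=\sup_{B\text{ Borel}}|\xi(B)-\zeta(B)|,
\]
so that $\dis[\xi,\zeta]\le\|\xi-\zeta\|$. Put $\chi(x)=x$, and let $\delta_x$
be the unit mass at $x$. Measure-valued processes have paths in
$\mathbf D([0,\infty),\mathbf M)$, which carries the Skorokhod $J_1$-topology.
The arrows $\Rightarrow$ and $\Par$ indicate convergence in distribution and in
probability. Pairs of numbers are ordered lexicographically, and
$\max\varnothing=0$.

\section{The model: SJF and SRPT}
\label{sec:model}

The model is that of \cite{GK}. One set of primitives drives two queues, each
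with a server of unit speed.

{\bf Stochastic primitives.} At time zero there are $Z_0$ jobs, where $Z_0$ has
finite mean. They are labeled $-Z_0,\dots,-1$. Further jobs $1,2,\dots$ arrive
according to a possibly delayed renewal process, with $E(t)$ arrivals in
$(0,t]$. Thus $J(t)=\{-Z_0,\dots,E(t)\}\setminus\{0\}$ is the finite set of jobs
that have entered by time $t$. Job $j$ has service time, or size, $w_j>0$, and
$w_1,w_2,\dots$ are i.i.d.\ with finite mean. Set
\[
  \mathcal V(t)=\sum_{j=1}^{E(t)}\delta_{w_j},
  \qquad V(t)=\langle\chi,\mathcal V(t)\rangle .
\]
A job $j\in J(t)$ is \emph{present} in a queue at time $t$ if its residual
service time there is positive. A policy \emph{starts} a job at the first
instant at which it selects that job for service.

{\bf Shortest Job First.} Whenever the server is free and some job is present,
it selects the present job with the least pair $(w_j,j)$ and serves it without
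interruption. With $w_j(t)$ denoting the residual service time of job $j$, the
state is
\[
  \mathcal Z(t)=\sum_{j\in J(t):\,w_j(t)>0}\delta_{w_j(t)} .
\]

{\bf Shortest Remaining Processing Time.} Here residual service times are
denoted $v_j(t)$. At every time $t$ the server selects the present job with the
least pair $(v_j(t),j)$, if there is one. The state is
\[
  \mathcal Z_p(t)=\sum_{j\in J(t):\,v_j(t)>0}\delta_{v_j(t)} .
\]

{\bf Workload.} In either queue, the sum of the residual service times starts
at $\sum_{j\in J(0)}w_j$, has the same jumps as $V(\cdot)$, and between jumps
falls at unit rate until it reaches zero. These rules determine the path, so the
two queues have a common workload
\begin{equation}\label{work}
  W(t)=\langle\chi,\mathcal Z(t)\rangle=\langle\chi,\mathcal Z_p(t)\rangle .
\end{equation}

\section{Pathwise comparison}
\label{sec:pathwise}

In this section, fix a sample path and a time $T<\infty$. Define
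\[
  M(T)=\max_{j\in J(T)}w_j,
  \qquad
  D(T)=\sup_{0\le s\le t\le T}\bigl[V(t)-V(s)-(t-s)\bigr]\ge0 .
\]
The second quantity limits the growth of the workload:
\begin{equation}\label{growth}
  W(t)-W(s)\le D(T),\qquad 0\le s\le t\le T .
\end{equation}
This is clear if $W(t)=0$. If $W(\cdot)>0$ on $[s,t]$, the left side equals
$V(t)-V(s)-(t-s)$. In the remaining case, the busy period containing $t$ begins
at some $u\in(s,t]$, and $W(t)=V(t)-V(u-)-(t-u)\le D(T)$.

Let $U(t)$ be the set of jobs in $J(t)$ that neither policy has started by time
$t$. The first lemma shows that these jobs hold most of the work.

\begin{lemma}\label{untouched}
For all $t\in[0,T]$,
\[
  W(t)-\sum_{j\in U(t)}w_j\le M(T)+D(T).
\]
\end{lemma}

\begin{proof}
If $U(t)=J(t)$, the left side is zero. Otherwise, let $k$ be the job in
$J(t)\setminus U(t)$ with the greatest pair $(w_k,k)$. One of the policies starts
$k$ at a time $s\le t$. Every other job $j$ present in that queue at time $s$
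satisfies $(w_j,j)>(w_k,k)$. For SJF this is the selection rule, and for SRPT it
holds because
\[
  (w_j,j)\ge(v_j(s),j)>(v_k(s),k)=(w_k,k).
\]
By the choice of $k$, all such $j$ belong to $U(t)$. Hence
$W(s)\le w_k+\sum_{j\in U(t)}w_j$. Now use $w_k\le M(T)$ and \eqref{growth}.
\end{proof}

The second lemma turns this bound on work into a bound on numbers of jobs.

\begin{lemma}\label{distance}
For all $t\in[0,T]$ and $\theta>0$,
\[
  \|\mathcal Z(t)-\mathcal Z_p(t)\|
  \le 1+\#\{j\in J(T):w_j\le\theta\}+\frac{M(T)+D(T)}{\theta}.
\]
\end{lemma}

\begin{proof}
The jobs in $U(t)$ contribute the same measure $\sum_{j\in U(t)}\delta_{w_j}$ to
both states. It therefore suffices to show that, in each queue, the number of
present jobs outside $U(t)$ is at most the right side.

By \eqref{work} and Lemma \ref{untouched}, the residual service times of these
jobs sum to at most $M(T)+D(T)$. So at most $(M(T)+D(T))/\theta$ of them have
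residual service time above $\theta$.

Each of the others has either size at most $\theta$, or size above $\theta$ and
residual service time in $(0,\theta]$. A queue never holds two jobs of the last
kind. Under SJF, this is because only one job at a time is partly served. Under
SRPT, while one such job is present, no job with residual service time above
$\theta$ is served, so no second one can appear.
\end{proof}

\section{Invariance of the fluid limit}
\label{sec:limits}

Let $r\to\infty$ along a sequence of positive numbers. For each $r$ take a model
as in Section \ref{sec:model}, marked by a superscript $r$, with probability
measure $\mathbf P^r$ and service time distribution $\nu^r$. For $X$ equal to any
of $E,\mathcal V,V,\mathcal Z,\mathcal Z_p$, the fluid scaled process is
$\bar X^r(t)=X^r(rt)/r$.

Fix $\alpha>0$ and a probability measure $\nu$ on $\R_+$ with $\nu(\{0\})=0$ and
$\rho=\alpha\langle\chi,\nu\rangle\le1$. The assumptions are that, as
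$r\to\infty$,
\begin{gather}
  \bar E^r(\cdot)\Rightarrow\alpha(\cdot),
     \quad\text{where }\alpha(t)=\alpha t, \label{A1}\\
  \nu^r\to\nu\text{ weakly, and }\{\nu^r\}\text{ is uniformly integrable},
     \label{A2}\\
  \bigl(\bar{\mathcal Z}^r(0),\langle\chi,\bar{\mathcal Z}^r(0)\rangle\bigr)
     \Rightarrow\bigl(\mathcal Z_0,\langle\chi,\mathcal Z_0\rangle\bigr),
     \label{A3}
\end{gather}
where the random element $\mathcal Z_0$ of $\mathbf M$ satisfies
\begin{equation}\label{A4}
  \langle\chi,\mathcal Z_0\rangle<\infty
  \quad\text{and}\quad \mathcal Z_0(\{0\})=0\quad\text{almost surely}.
\end{equation}

Assumptions \eqref{A1} and \eqref{A2} give the usual law of large numbers for
the input: for each $T<\infty$,
\begin{equation}\label{lln}
  \bar{\mathcal V}^r(T)\Par\alpha T\nu,
  \qquad \sup_{t\le T}|\bar V^r(t)-\rho t|\Par0 .
\end{equation}
Indeed, let $f\ge0$ be bounded and continuous, or let $f=\chi$. By \eqref{A2} and
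the weak law for uniformly integrable triangular arrays,
$r^{-1}\sum_{1\le j\le ru}f(w^r_j)\Par u\langle f,\nu\rangle$. Monotonicity in
$u$ makes this uniform on bounded intervals, and by \eqref{A1} we may substitute
$u=\bar E^r(t)$.

\begin{theorem}\label{together}
Assume \eqref{A1}--\eqref{A4}. For each $T<\infty$,
\[
  \Delta^r:=\sup_{t\le T}
  \|\bar{\mathcal Z}^r(t)-\bar{\mathcal Z}^r_p(t)\|\Par0
  \quad\text{as }r\to\infty .
\]
\end{theorem}

\begin{proof}
The measure $\mathcal A^r=\bar{\mathcal Z}^r(0)+\bar{\mathcal V}^r(T)$ puts mass
$1/r$ at the size of each job in $J^r(rT)$. Lemma \ref{distance}, applied on
$[0,rT]$, gives for every $\theta>0$
\begin{equation}\label{scaled}
  \Delta^r\le\mathcal A^r([0,\theta])
  +\frac1r+\frac{M^r(rT)+D^r(rT)}{r\theta}.
\end{equation}
By \eqref{A3} and \eqref{lln},
$(\mathcal A^r,\langle\chi,\mathcal A^r\rangle)\Rightarrow
(\mathcal A,\langle\chi,\mathcal A\rangle)$, where
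$\mathcal A=\mathcal Z_0+\alpha T\nu$. Almost surely, $\mathcal A$ has a finite
first moment and no atom at zero.

The last term in \eqref{scaled} tends to zero in probability. First, $\rho\le1$
gives
\[
  D^r(rT)/r\le2\sup_{t\le T}|\bar V^r(t)-\rho t|\Par0 .
\]
Second, for any $K>0$, using $(\chi-K)^+=\chi-\min(\chi,K)$,
\[
  M^r(rT)/r\le K/r+\langle(\chi-K)^+,\mathcal A^r\rangle
  \Rightarrow\langle(\chi-K)^+,\mathcal A\rangle .
\]
This limit decreases to zero almost surely as $K\to\infty$, so
$M^r(rT)/r\Par0$.

Now fix $\epsilon>0$. The set $\{\xi:\xi([0,\theta])\ge\epsilon\}$ is closed in
$\mathbf M$, so \eqref{scaled} and the Portmanteau theorem yield
\[
  \limsup_{r\to\infty}\mathbf P^r(\Delta^r\ge2\epsilon)
  \le\mathbf P\bigl(\mathcal A([0,\theta])\ge\epsilon\bigr).
\]
The right side tends to zero as $\theta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\dis[\xi,\zeta]\le\|\xi-\zeta\|$, Theorem \ref{together} shows that the
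Skorokhod distance between $\bar{\mathcal Z}^r(\cdot)$ and
$\bar{\mathcal Z}^r_p(\cdot)$ tends to zero in probability. The two sequences
then have the same limit in distribution \cite[Theorem 4.1]{Bill}, and by
\eqref{srpt} this limit is $\mathcal Z^*(\cdot)$.
\end{proof}

\end{document}
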